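\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\spr{\operatorname{sp}}
\def\per{\operatorname{per}}
\def\Fix{\operatorname{Fix}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\htop{{\rm h}_{top}}

\begin{document}

\title{On Shub's entropy conjecture for expansive diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Shub's entropy conjecture for every $C^1$ diffeomorphism, and more generally every $C^1$ map, of a closed manifold that is expansive on its chain recurrent set. The same homological lower bound holds for the growth rate of the periodic points of such a map, and for the entropy of every nearby continuous map.
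\end{abstract}

\section{Introduction}

The entropy conjecture relates the complexity of the orbits of a smooth map to its action on homology. Let $f$ be a continuous map of a closed smooth manifold $M$, and let $\spr(f_*)$ be the spectral radius of $f_*$ on $H_*(M,\RR)$. According to the conjecture, which is due to Shub \cite{Shu74}, every $C^1$ map satisfies
$$\log\spr(f_*)\le\htop(f).$$
Yomdin \cite{Yom87} proved this for $C^\infty$ maps. A non-invertible $C^1$ counterexample was announced recently \cite{OAI26}, and the case of $C^1$ diffeomorphisms is listed as open in \cite{WaW26}. In finite smoothness, the positive results usually restrict the manifold, or require some hyperbolicity or domination of the derivative.

In this paper, we prove the conjecture under a purely topological assumption on the dynamics. Denote by $R(f)$ the chain recurrent set. A \emph{full orbit} is a sequence $(x_i)_{i\in\ZZ}$ with $f(x_i)=x_{i+1}$. We say that $f$ is \emph{expansive on $R(f)$} if there is a positive number, called an expansivity constant, such that two full orbits in $R(f)$ coincide whenever their distance never exceeds this number. For a homeomorphism, this is the usual expansiveness of $f|_{R(f)}$. Put
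$$\per(f)=\limsup_{n\to\infty}\frac1n\log\max\{1,\#\Fix(f^n)\}.$$

\begin{theoremalph}\label{Thm:A}
If a $C^1$ map $f$ of a closed manifold is expansive on $R(f)$, then
$$\log\spr(f_*)\le\per(f)\le\htop(f).$$
In particular, every expansive $C^1$ diffeomorphism satisfies the entropy conjecture.
\end{theoremalph}

The closest earlier results are those of Shub and Williams \cite{ShW75} and Ruelle and Sullivan \cite{RuS75} for Axiom A diffeomorphisms without cycles, where $R(f)$ is hyperbolic, and that of Fried and Shub \cite{FrS79}, where $R(f)$ is finite. In both situations $f$ is expansive on $R(f)$. Theorem~\ref{Thm:A} also shows that the periodic points grow at least at the exponential rate of the Lefschetz numbers. For this class of maps, it answers the question on periodic points raised in \cite{Shu74,ShS74}.

Differentiability is needed only near the periodic points, and the bound on the entropy survives $C^0$ perturbations.

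\begin{theoremalph}\label{Thm:B}
Assume that a continuous map $f$ of a closed manifold is expansive on $R(f)$ and is $C^1$ in a neighborhood of each periodic point. Then $\log\spr(f_*)\le\per(f)\le\htop(f)$. Moreover, $f$ has a $C^0$ neighborhood in which every continuous map $g$ satisfies $\log\spr(g_*)\le\htop(g)$.
\end{theoremalph}

The assumption at the periodic points cannot be dropped. Shub's Lipschitz map $z\mapsto 2z^2/|z|$ of the sphere has degree two, zero entropy and chain recurrent set $\{0,\infty\}$, and it is smooth outside these two points.

Other known cases of the entropy inequality include the following.
\begin{itemize}
\item \cite{Man75} treats the first homology group, and hence homeomorphisms in dimension at most three. \cite{MiP77} treats the top homology group for $C^1$ maps.
\item \cite{PPSS75} treats an open and dense set of homeomorphisms, in dimensions other than four.
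\item \cite{SaX10} treats partially hyperbolic diffeomorphisms whose center is a line bundle.
\item \cite{LVY13} treats $C^1$ diffeomorphisms away from homoclinic tangencies.
\item \cite{CaY16} treats $C^1$ diffeomorphisms having a global dominated splitting without mixed behavior.
\end{itemize}

Theorem~\ref{Thm:A} requires no invariant splitting, and its dynamical hypothesis is preserved by topological conjugacy. It allows non-hyperbolic periodic points and homoclinic tangencies. The proofs in \cite{LVY13,CaY16} combine Yomdin's theorem with the upper semi continuity of the entropy. Expansiveness is not robust, so it does not give that kind of control on smooth perturbations.

We argue differently. In Section~\ref{Sec:eigen} we use expansiveness to bound an eigenvalue of $f_*$ by products of finitely many matrices. These matrices play the role of the Conley indices of individual orbits. The growth of their products is controlled by the periodic products, and in Section~\ref{Sec:closed} we estimate each periodic product near a single periodic orbit. The use of matrix products coming from the Conley index to detect orbits goes back to Szymczak \cite{Szy95} and Kwapisz \cite{Kwa00}. They consider invariant sets that are divided into disjoint compact pieces. The main point here is to pass from local matrices to the homology of $M$ when there is no such division.

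\section{Definitions and properties of chains, forms and matrices}

From now on, $f$ is continuous and expansive on $R(f)$. Embed $M$ in $\RR^q$ with $q$ \emph{even}. Let $W$ be an open tubular neighborhood of $M$, with nearest point retraction $\pi$, and let $K\subset W$ be a compact neighborhood of $M$. We extend $f$ to $W$ as $f\circ\pi$ and keep the name $f$. The eigenvalues of $f^*$ on $H^*(W,\CC)$ are those of $f_*$ on $H_*(M,\RR)$.

We use the Euclidean distance, and we fix $\eps>0$ such that $20\eps$ is an expansivity constant. For sequences with the same indices, we write $|x-y|=\max_i|x_i-y_i|$. We say that $x$ is \emph{within $\gamma$} of $y$ if $|x-y|\le\gamma$.

\subsection{Chains and filtrations}

A sequence $(x_i)$ in $W$ is a \emph{$\delta$-chain} if $|f(x_i)-x_{i+1}|\le\delta$ for all $i$. Let $R_\delta$ be the closed $\delta$-neighborhood of $R(f)$ in $K$.

\begin{Lemma}\label{Lem:isolation}
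For any $\gamma>0$, there are $\delta(\gamma)>0$ and $\ell(\gamma)\in\NN$ with the following property. If $(x_i)$ and $(y_i)$, $|i|\le\ell(\gamma)$, are $\delta(\gamma)$-chains in $R_{\delta(\gamma)}$ and $|x-y|\le20\eps$, then $|x_0-y_0|<\gamma$.
\end{Lemma}

\begin{proof}
Otherwise, take a limit of counterexamples as $\delta\to0$ and $\ell\to\infty$. This gives two distinct full orbits in $R(f)$ that are within $20\eps$ of each other.
\end{proof}

The next lemma uses the standard filtrations of Conley's theory \cite{Con78}. All differential forms below are smooth and homogeneous.

\begin{Lemma}\label{Lem:filtration}
Let $\lambda\ne0$ be an eigenvalue of $f^*$, and let $\delta>0$. There are open sets $O'\subset O\subset K$ and closed complex forms $\alpha,\omega$ on $W$ such that:
\begin{itemize}
\item $f(\overline O)\subset O$, $f(\overline{O'})\subset O'$ and $O\setminus O'\subset R_\delta$;
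\item $\alpha$ has compact support in $O$, and $\omega$ vanishes near $\overline{O'}$;
\item $f^*[\omega]=\lambda[\omega]$ and $\int\alpha\wedge\omega=1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Cover $K$ by finitely many compact subsets of small diameter, called cells. Draw an arrow from $C$ to $C'$ if $f(C)$ meets $C'$. Number the strongly connected components of this graph by $1,\dots,t$, so that no arrow increases the number. Let $K_i$ be the union of the cells with number at most $i$. Let $O_i$ be ${\rm int}\,K$ minus the union of the cells with number greater than $i$. Then
$$O_0=\emptyset,\qquad O_t={\rm int}\,K,\qquad \overline{O_i}\subset K_i,\qquad f(K_i)\subset O_i.$$

Take an eigenclass $[\omega_0]$ for $\lambda$. Let $i$ be the least index such that its restriction to $O_i$ is non-zero, and put $O=O_i$, $O'=O_{i-1}$. The set $O\setminus O'$ is covered by the cells of the $i$-th component.

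This component contains a cycle. Indeed, otherwise $f(O)\subset O'$, and $\lambda[\omega_0]=f^*[\omega_0]$ would vanish on $O$. Hence each of its cells meets a periodic chain whose jumps are bounded by the diameter of the cells. Any limit point of periodic $\delta'$-chains, as $\delta'\to0$, belongs to $R(f)$. So $O\setminus O'\subset R_\delta$ if the cells are small enough.

Write $\omega_0=d\sigma$ on $O'$. Take a smooth map $f_0:W\to W$, homotopic to $f$, with $f_0(\overline{O'})\subset O'$. Take $\psi\in C_c^\infty(O')$ equal to $1$ near $f_0(\overline{O'})$. Then $\omega=\lambda^{-1}f_0^*(\omega_0-d(\psi\sigma))$ represents $[\omega_0]$ and vanishes near $\overline{O'}$. Poincar\'e duality on $O$ gives $\alpha$.
\end{proof}

\subsection{The K\"unneth formula}

Denote by $\Omega_c(B)$ the complex of real forms with compact support in an open set $B$. If $U$ is closed, the quotient $\Omega_c(B)/\Omega_c(B\setminus U)$ computes the sheaf cohomology with compact supports $H_c^*(U\cap B,\RR)$. For locally compact Hausdorff spaces $X$ and $Y$, the cross product
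$$H_c^*(X,\RR)\otimes H_c^*(Y,\RR)\longrightarrow H_c^*(X\times Y,\RR)$$
is an isomorphism. See \cite[Chapters II and III]{Bre97}. We need the following consequence.

\begin{Lemma}\label{Lem:kunneth}
Let $U,S\subset W$ be compact and let $B,B'\subset W$ be open. Let $\tau$ be a closed real form on $W\times W$ such that $\supp\tau\cap(U\times S)\subset B\times B'$. Then there are finitely many forms $\beta_a\in\Omega_c(B)$, closed near $U$, forms $\alpha_a\in\Omega_c(B')$, closed near $S$, and a form $H\in\Omega_c(B\times B')$ such that
$$\tau=\sum_a\beta_a(x)\wedge\alpha_a(y)+dH\qquad\text{near }U\times S.$$
\end{Lemma}

\begin{proof}
Take $\psi\in C_c^\infty(B\times B')$ equal to $1$ near the compact set $\supp\tau\cap(U\times S)$. Then $\psi\tau=\tau$ near $U\times S$. So $\psi\tau$ defines a class in $H_c^*((U\cap B)\times(S\cap B'),\RR)$. This class is a finite sum of cross products, and it suffices to choose representatives.
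\end{proof}

\subsection{Products of matrices}

Consider a finite directed graph with a real $n_v\times n_w$ matrix $A(v,w)$ on each arrow $v\to w$. The \emph{matrix of a path} $(v_0,\dots,v_k)$ of length $k\ge1$ is $A(v_0,v_1)\cdots A(v_{k-1},v_k)$. The path is \emph{closed} if $v_k=v_0$. The following lemma is a variant of known facts on matrix semigroups \cite{BeW92,Kwa00}.

\begin{Lemma}\label{Lem:matrix}
Assume that the matrix of every closed path has spectral radius at most $1$. Then there are $C,N\ge1$ such that the following hold for every path of length $k$.
\begin{enumerate}
\item Its matrix has norm at most $Ck^N$.
\item If its matrix is non-zero, one can remove at most $N$ arrows so that each remaining sub-path extends, by at most $N$ further arrows, to a closed path whose matrix is not nilpotent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Regard $A(v,w)$ as an endomorphism of $E=\bigoplus_v\RR^{n_v}$ whose only non-zero block is the $(v,w)$ block. Let ${\cal A}$ be the unital algebra generated by these endomorphisms. It is spanned by finitely many products $Y_i$ of generators, the empty product included. The set
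$${\cal N}=\{X\in{\cal A}:~\tr(XY)=0\text{ for all }Y\in{\cal A}\}$$
is a two-sided ideal. Its elements are nilpotent, since all their positive powers have zero trace. So it is a nilpotent ideal. Choose $N$ such that ${\cal N}^N=0$ and each $Y_i$ has at most $N$ factors.

In a basis adapted to the flag $E\supset{\cal N}E\supset\cdots\supset{\cal N}^NE=0$, every $X\in{\cal A}$ is block triangular. Its block diagonal part $X^\Delta$ is multiplicative in $X$, and is zero for $X\in{\cal N}$. Therefore $X^\Delta$ is a fixed linear function of the numbers $\tr(XY_i)$.

Let $X$ be the matrix of a path. Then $\tr(XY_i)=0$ unless the arrows of $Y_i$ complete it to a closed path, and in that case $|\tr(XY_i)|\le\dim E$. So $X^\Delta$ is uniformly bounded. Moreover, $X^\Delta\ne0$ implies that the path has an extension as in the second item.

Now write each factor $A$ of a given product as $A^\Delta+(A-A^\Delta)$, and expand. The terms with $N$ or more strictly triangular factors vanish. At most $(k+1)^N$ terms remain. Each of them is a product of fewer than $N$ strictly triangular factors and of the diagonal parts of the matrices of the complementary sub-paths. Both assertions follow.
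\end{proof}

\section{Estimation of the eigenvalues}\label{Sec:eigen}

This section does not use any differentiability of $f$. Fix an eigenvalue $\lambda\ne0$ of $f^*$. We will construct an open set $V\subset K$, constants $\eta>0$ and $L\in\NN$, and a finite directed graph with the following data:
\begin{itemize}
\item for each vertex $v$, a sequence $v^+\in W^L$ and forms $\alpha_{v,a},\beta_{v,a}\in\Omega_c(V)$, $1\le a\le n_v$;
\item for each arrow $v\to w$, a real $n_v\times n_w$ matrix $A(v,w)$.
\end{itemize}
The \emph{track} of a path $(v_0,\dots,v_k)$ is the sequence $(v_0^+,\dots,v_{k-1}^+)\in W^{kL}$. A sequence \emph{follows} the path if it lies in $\overline V$ and is within $6\eps$ of the track. The integral of a form that is not of top degree is understood to be zero.

\begin{Theorem}\label{Thm:graph}
These data can be chosen with the following two properties.
\begin{enumerate}
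\item Let $(v_0,\dots,v_k)$ be a path and $n=kL$. Let $f_1,\dots,f_{n-1}:W\to W$ be $C^1$ maps with $|f_i-f|\le\eta$, and put $\Phi=f_{n-1}\circ\cdots\circ f_1$. Then the $(a,b)$ entry of the matrix of the path is
\begin{equation}\label{eq:entry}
\int_\Delta\alpha_{v_0,a}\wedge\Phi^*\beta_{v_k,b},
\end{equation}
where $\Delta$ is the set of points $x_1$ such that the sequence $(x_1,\dots,x_n)$ given by $x_{i+1}=f_i(x_i)$ follows the path.

\item Assume that the matrix of every closed path has spectral radius at most $1$. Assume also that there are $c\ge0$ and $C>0$ such that, for every $k$, the tracks of the paths of length $k$ with non-zero matrix are covered by at most $Ce^{ckL}$ closed balls of radius $7\eps$. Then $|\lambda|\le e^c$.
\end{enumerate}
\end{Theorem}

We record one consequence before starting the construction.

\begin{Corollary}\label{Cor:shadow}
Let $g:W\to M$ be continuous with $|g-f|\le\eta/2$. Every path with non-zero matrix is followed by an orbit segment of $g$.
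\end{Corollary}

\begin{proof}
By \eqref{eq:entry}, this is true for smooth maps close to $g$. Take a limit.
\end{proof}

\subsection{Choice of the constants}

With the notation of Lemma~\ref{Lem:isolation}, put
$$r=\delta(\eps),\qquad\delta_1=\min\{r,\delta(r/2)\},\qquad L=2\max\{\ell(\eps),\ell(r/2)\}+2.$$
Apply Lemma~\ref{Lem:filtration} with $\delta=\delta_1$, and put $V=O\setminus\overline{O'}$. Choose $0<\eta\le\min\{\delta_1,r/2\}$ so that the closed $\eta$-neighborhoods of $M$, $f(\overline O)$ and $f(\overline{O'})$ lie in $K$, $O$ and $O'$ respectively. Then an $\eta$-chain that starts in $O$ and ends outside $\overline{O'}$ lies in $V$.

\begin{Definition}
An \emph{admissible chain} is an $r$-chain in $\overline V$. A \emph{block} is an $\eta$-chain in $\overline V$ with $L$ points.

We write $x\in W^{mL}$ as $(x^1,\dots,x^m)$, with \emph{pieces} $x^j\in W^L$. Its \emph{$j$-th link} is the pair formed by the last point of $x^j$ and the first point of $x^{j+1}$. A \emph{broken chain} is an admissible chain whose pieces are blocks.
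\end{Definition}

The broken chains of a given length form a compact set. Lemma~\ref{Lem:isolation} gives the following property.
\begin{itemize}
\item[(I)] If two admissible chains are within $20\eps$ of each other, then their distance is less than $\eps$ at every index that is at least $\ell(\eps)$ away from both ends.
\end{itemize}

Choose a smooth map $\tilde f$ on $W$ with $|\tilde f-f|\le\eta/2$. Choose a $q$-form $\theta$ on $\RR^q$ with integral $1$, supported in the ball of radius $\eta/2$ at the origin. Let $\tau$ be the pull-back of $\theta$ by $(x,y)\mapsto y-\tilde f(x)$. It is a closed form on $W\times W$, supported in $\{|f(x)-y|\le\eta\}$. For $z\in W^L$, put
$$T(z)=\tau(z_1,z_2)\wedge\cdots\wedge\tau(z_{L-1},z_L).$$
Since $q$ is even, no signs will appear when we apply Fubini's theorem.

Make the change of variables $u_i=x_{i+1}-\tilde f(x_i)$. It gives
\begin{equation}\label{eq:global}
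\int_{W^n}\alpha(x_1)\wedge\tau(x_1,x_2)\wedge\cdots\wedge\tau(x_{n-1},x_n)\wedge\omega(x_n)=\lambda^{n-1}.
\end{equation}
Indeed, the left side becomes the average of $\int\alpha\wedge\Phi_u^*\omega$ with respect to $\theta(u_1)\cdots\theta(u_{n-1})$, where $\Phi_u=(\tilde f+u_{n-1})\circ\cdots\circ(\tilde f+u_1)$. Each $\Phi_u$ is homotopic to $f^{n-1}$.

\subsection{Construction of the matrices}

The vertices of the graph form a finite $\eps$-dense subset of the set of admissible chains with $2L$ points. We write them as $v=(v^-,v^+)$. There is an arrow $v\to w$ if $|v^+-w^-|\le4\eps$.

For a vertex $v$, define three compact sets:
\begin{itemize}
\item $U_v$ is the set of last points of the blocks within $10\eps$ of $v^-$;
\item $S_v$ is the set of first points of the blocks within $10\eps$ of $v^+$;
\item $N_v=\{(x,y)\in U_v\times S_v:~|f(x)-y|\le\eta\}$.
\end{itemize}

Each $(x,y)\in N_v$ is the middle pair of an $\eta$-chain in $\overline V$ that is within $10\eps$ of $v$. The second point of this chain lies in $O$. Its next to last point lies outside $\overline{O'}$, because $O'\cap\overline V=\emptyset$. Hence $N_v\subset V\times V$.

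If $(x,y),(x',y')\in N_v$, Lemma~\ref{Lem:isolation} gives $|y-y'|<r/2$, so that $|f(x)-y'|<r$. Thus there are open sets $B_v,B'_v\subset V$ such that
$$N_v\subset B_v\times B'_v,\qquad |f(x)-y|<r\quad\text{for all }(x,y)\in B_v\times B'_v.$$
When $N_v$ is empty, we take both sets empty.

By Lemma~\ref{Lem:kunneth}, there are forms $\beta_{v,a}\in\Omega_c(B_v)$, closed near $U_v$, forms $\alpha_{v,a}\in\Omega_c(B_v')$, closed near $S_v$, and $H_v\in\Omega_c(B_v\times B'_v)$ such that
\begin{equation}\label{eq:cut}
\tau=\kappa_v+dH_v\quad\text{near }U_v\times S_v,\qquad\text{where }\kappa_v=\sum_a\beta_{v,a}\wedge\alpha_{v,a}.
\end{equation}
For an arrow $v\to w$, define
$$A(v,w)_{ab}=\int_{|z-v^+|\le6\eps}\alpha_{v,a}(z_1)\wedge T(z)\wedge\beta_{w,b}(z_L).$$

The next two lemmas control the supports of all the forms to which we apply Stokes' formula.

\begin{Lemma}\label{Lem:support}
Assume that $x\in W^{mL}$ starts in $O$ and ends outside $\overline{O'}$, that its pieces are $\eta$-chains, and that each of its links is an $\eta$-chain or belongs to some $B_v\times B'_v$. Then $x$ is a broken chain.
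\end{Lemma}

\begin{proof}
Cut $x$ at the links of the second kind. Each resulting $\eta$-chain starts in $O$ and ends outside $\overline{O'}$, so it lies in $V$. All the jumps of $x$ are at most $r$.
\end{proof}

\begin{Lemma}\label{Lem:interior}
Let $x=(x^1,\dots,x^k)$ be a broken chain that follows a path $(v_0,\dots,v_k)$, starts in $B'_{v_0}$ and ends in $B_{v_k}$. Then:
\begin{enumerate}
\item $x$ extends to a broken chain $(x^0,\dots,x^{k+1})$ such that $(x^j,x^{j+1})$ is within $10\eps$ of $v_j$ for $0\le j\le k$. In particular, the corresponding links lie in $U_{v_j}\times S_{v_j}$.
\item $x$ is within $5\eps$ of the track of the path.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $B'_{v_0}$ is not empty, neither is $N_{v_0}$. So there is a block $x^0$ within $10\eps$ of $v_0^-$ that ends in $B_{v_0}$. Choose $x^{k+1}$ in the same way, using $N_{v_k}$. For $1\le j\le k$, the piece $x^j$ is within $6\eps$ of $v_{j-1}^+$, hence within $10\eps$ of $v_j^-$. This proves the first item.

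Apply (I) to $(x^{j-1},x^j)$ and $v_{j-1}$, and then to $(x^j,x^{j+1})$ and $v_j$. The first half of $x^j$ is within $\eps$ of the first half of $v_{j-1}^+$. Its second half is within $\eps$ of the second half of $v_j^-$. Since $|v_{j-1}^+-v_j^-|\le4\eps$, the second item follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:graph}, item 1]
Let $Z$ be the set of sequences within $6\eps$ of the track. By Fubini's theorem, the entry in question is
\begin{equation}\label{eq:product}
\int_Z\alpha_{v_0,a}\wedge T(x^1)\wedge\kappa_{v_1}\wedge T(x^2)\wedge\cdots\wedge\kappa_{v_{k-1}}\wedge T(x^k)\wedge\beta_{v_k,b},
\end{equation}
where $\kappa_{v_j}$ is evaluated on the $j$-th link.

Replace any of the factors $\kappa_{v_j}$ by $\tau$ or by $H_{v_j}$. By Lemma~\ref{Lem:support}, the common support of the factors consists of broken chains. By Lemma~\ref{Lem:interior}, its intersection with $Z$ is a compact subset of the interior of $Z$. Near this subset, the forms $\alpha_{v_0,a}$, $\beta_{v_k,b}$ and $\kappa_{v_j}$ are closed, and \eqref{eq:cut} holds at every link. So Stokes' formula allows us to replace the factors $\kappa_{v_j}$ by $\tau$, one at a time, without changing \eqref{eq:product}.

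The change of variables used for \eqref{eq:global} now shows that the entry is an average of the integrals \eqref{eq:entry}, taken for the maps $f_i=\tilde f+u_i$. It remains to check that \eqref{eq:entry} is independent of the maps $f_i$.

Take a smooth function $\psi$ supported in $Z$ and equal to $1$ near the set of sequences within $5\eps$ of the track. By the two lemmas, \eqref{eq:entry} is the integral of the pull-back of $\psi\,\alpha_{v_0,a}(x_1)\wedge\beta_{v_k,b}(x_n)$ under the map $x_1\mapsto(x_1,\dots,x_n)$. They also show that the differential of this form vanishes at every $\eta$-chain. The linear homotopy between two choices of the maps $f_i$ produces only $\eta$-chains. We conclude by Stokes' formula, which is valid for pull-backs by $C^1$ maps.
\end{proof}

\subsection{A partition of unity on the admissible chains}

Let $n=mL$ with $m\ge3$. The pieces $x^1$ and $x^m$ of $x\in W^n$ are called \emph{outer}, and the others are called \emph{inner}. Let $\Xi$ be a maximal set of admissible chains with $n$ points whose mutual distances exceed $\eps$.

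By (I), two admissible chains within $20\eps$ of each other have distance less than $\eps$ on their inner pieces. Thus the elements of $\Xi$ in a closed ball of radius $10\eps$ are $\eps$-separated on their outer pieces. Their number is therefore bounded by a constant $Q$ that does not depend on $m$.

Take a smooth function $\chi:\RR^q\to[0,1]$, equal to $1$ on $\{|u|\le2\eps\}$ and supported in $\{|u|\le3\eps\}$. Order $\Xi$ arbitrarily, and put
$$b_\xi(x)=\prod_{i=1}^n\chi(x_i-\xi_i),\qquad\rho_\xi=b_\xi\prod_{\xi'<\xi}(1-b_{\xi'}).$$
By the maximality of $\Xi$, we have $\sum_\xi\rho_\xi=1$ near every admissible chain.

For $\zeta\in\Xi$, let $\Xi(\zeta)$ be the set of elements of $\Xi$ within $6\eps$ of $\zeta$. For $\xi\in\Xi(\zeta)$, define $\rho_\xi^\zeta$ by the same formulas, keeping only the indices $i$ of the outer pieces and only the elements $\xi'\in\Xi(\zeta)$. These non-negative functions depend only on the $2Lq$ coordinates of the outer pieces. Their sum is at most $1$, and their derivatives are bounded independently of $m$.

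\begin{Lemma}\label{Lem:partition}
Let $x$ be an admissible chain within $3\eps$ of $\zeta\in\Xi$. Near $x$, we have $\rho_\xi=\rho_\xi^\zeta$ for $\xi\in\Xi(\zeta)$, and $\rho_\xi=0$ for the other $\xi$.
\end{Lemma}

\begin{proof}
If $\xi\notin\Xi(\zeta)$, then $|x-\xi|>3\eps$, and $b_\xi$ vanishes near $x$. If $\xi\in\Xi(\zeta)$, then $|x-\xi|\le9\eps$. By (I), all the inner factors of $b_\xi$ are equal to $1$ near $x$.
\end{proof}

\subsection{The bound on the eigenvalue}

We apply \eqref{eq:cut} at every link of \eqref{eq:global}, and patch the local formulas with the partition of unity. Lemma~\ref{Lem:partition} will show that the errors caused by the patching affect a bounded number of links.

\begin{proof}[Proof of Theorem~\ref{Thm:graph}, item 2]
In this proof, $C$ denotes constants that do not depend on $m$. For $\xi\in\Xi$ and $1\le j<m$, choose a vertex $v(\xi,j)$ within $\eps$ of $(\xi^j,\xi^{j+1})$. Let $\tau_j$ be the form $\tau$ evaluated on the $j$-th link, and put
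$$\widehat H_j=\sum_{\xi\in\Xi}\rho_\xi\,H_{v(\xi,j)},$$
where $H_{v(\xi,j)}$ is evaluated on the same link.

In \eqref{eq:global}, replace $\tau_j$ by the closed form $\tau_j-d\widehat H_j$, one link at a time. Each step changes the integrand by the differential of a form that has compact support, by Lemma~\ref{Lem:support}. Hence
\begin{equation}\label{eq:modified}
\lambda^{n-1}=\int_{W^n}\alpha\wedge T(x^1)\wedge(\tau_1-d\widehat H_1)\wedge\cdots\wedge(\tau_{m-1}-d\widehat H_{m-1})\wedge T(x^m)\wedge\omega.
\end{equation}

Let $x$ be a broken chain in $\supp\rho_\xi$. Then $(x^j,x^{j+1})$ is within $4\eps$ of $v(\xi,j)$, so its link lies in $U_{v(\xi,j)}\times S_{v(\xi,j)}$. By \eqref{eq:cut}, at every broken chain we have
\begin{equation}\label{eq:split}
\tau_j-d\widehat H_j=\sum_\xi\rho_\xi\,\kappa_{v(\xi,j)}-\sum_\xi d\rho_\xi\wedge H_{v(\xi,j)}.
\end{equation}
We may substitute \eqref{eq:split} in \eqref{eq:modified}. Indeed, by Lemma~\ref{Lem:support}, the integrand is supported on broken chains both before and after the substitution.

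Multiply the integrand by $\sum_\zeta\rho_\zeta$ and expand. By Lemma~\ref{Lem:partition}, the resulting terms are indexed by:
\begin{itemize}
\item an element $\zeta\in\Xi$;
\item the set $J$ of links at which the second sum in \eqref{eq:split} is chosen;
\item elements $\xi_1,\dots,\xi_{m-1}\in\Xi(\zeta)$.
\end{itemize}
In such a term, we may restrict the integral to the product set $\{|x-\zeta|\le3\eps\}$ and replace every $\rho_\xi$, including $\rho_\zeta$, by $\rho_\xi^\zeta$. The forms $d\rho_\xi^\zeta$ involve only $2Lq$ coordinates. So the term vanishes unless
$$\#J\le J_0:=2Lq.$$

Fix a term with $\#J\le J_0$, and write $v_j=v(\xi_j,j)$. Call an index $j$ \emph{good} if $2\le j\le m-1$ and neither $j-1$ nor $j$ belongs to $J$. At most $2J_0+2$ indices in $\{1,\dots,m\}$ are not good. The good indices form at most $J_0+1$ maximal intervals.

\begin{Claim}
If $j$ is good, then $|v_{j-1}^+-\zeta^j|\le2\eps$, there is an arrow $v_{j-1}\to v_j$, and
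$$\int_{|z-\zeta^j|\le3\eps}\alpha_{v_{j-1},a}(z_1)\wedge T(z)\wedge\beta_{v_j,b}(z_L)=A(v_{j-1},v_j)_{ab}.$$
\end{Claim}

\begin{proof}[Proof of the Claim]
By (I), the $j$-th pieces of $\xi_{j-1}$ and $\xi_j$ are within $\eps$ of $\zeta^j$. So $v_{j-1}^+$ and $v_j^-$ are within $2\eps$ of $\zeta^j$. This gives the arrow. It also shows that the domain of integration is contained in the domain that defines $A(v_{j-1},v_j)$.

Conversely, let $z$ belong to the latter domain and to the support of the integrand. By Lemmas~\ref{Lem:support} and~\ref{Lem:interior}, it extends to a broken chain $(y,z,y')$ with $|y-v_{j-1}^-|\le10\eps$ and $|y'-v_j^+|\le10\eps$. The vertices $v_{j-1}$ and $v_j$ are within $7\eps$ of the corresponding parts of $\zeta$. So this chain is within $17\eps$ of $(\zeta^{j-1},\zeta^j,\zeta^{j+1})$. By (I), we get $|z-\zeta^j|<\eps$.
\end{proof}

The functions $\rho_\xi^\zeta$ do not depend on the pieces with good indices, so we can integrate over these pieces first. By the Claim, a maximal interval $[j,j']$ of good indices contributes the entries of the matrix of the path $(v_{j-1},\dots,v_{j'})$. By Lemma~\ref{Lem:matrix}, these entries are bounded by $Cm^N$.

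What remains is an integral over at most $2J_0+2$ pieces, each lying in $\overline V^L$. Its integrand is $\prod_{j\notin J}\rho_{\xi_j}^\zeta$ times a bounded number of uniformly bounded factors. We now sum over the $\xi_j$ under the integral sign. For $j\notin J$, the weights $\rho_{\xi_j}^\zeta$ add up to at most $1$. For $j\in J$, there are at most $Q$ choices. Finally, there are at most $Cm^{J_0}$ choices of $J$. So the total contribution of one $\zeta$ has modulus at most
$$Cm^{J_0+N(J_0+1)}.$$

It remains to count the $\zeta$ that give a non-zero term. For such a $\zeta$ there is a set $J$ such that, on each maximal interval of good indices, $\zeta$ is within $2\eps$ of the track of a path with non-zero matrix. So $\zeta$ is within $9\eps$ of a concatenation of at most $J_0+1$ centers of the balls in the hypothesis and at most $2J_0+2$ elements of a fixed finite $\eps$-dense subset of $\overline V^L$. There are at most $Cm^{J_0}e^{cn}$ such concatenations. Each of them is within $9\eps$ of at most $Q$ elements of $\Xi$.

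Altogether,
$$|\lambda|^{n-1}\le Cm^{2J_0+N(J_0+1)}e^{cn}.$$
Taking $n$-th roots and letting $m\to\infty$, we obtain $|\lambda|\le e^c$.
\end{proof}

\section{The matrices of closed paths}\label{Sec:closed}

We keep the graph of Theorem~\ref{Thm:graph}. This is the only section in which differentiability is used.

\begin{Theorem}\label{Thm:closed}
Assume that $f$ is $C^1$ near each periodic point. Let $A$ be the matrix of a closed path of length $k$. If $A$ is not nilpotent, then the path is followed by the orbit segment starting at some point of $\Fix(f^{kL})$. In any case, the spectral radius of $A$ is at most $1$.
\end{Theorem}

The proof rests on a volume estimate of the type introduced in \cite{BoR75}, applied at a fixed point. The fixed point need not be hyperbolic, since the splitting at the unit circle is a dominated splitting without mixed behavior in the sense of \cite{CaY16}. For earlier uses of the linear part to control the topology near a $C^1$ fixed point, see \cite{ShS74,FrS79}.

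\begin{Lemma}\label{Lem:volume}
Let $h$ be a $C^1$ map with values in $\RR^q$, defined near a fixed point $p\in\RR^q$. For any $\gamma>0$, there are an open neighborhood $G$ of $p$ and $C>0$ such that, for all $s\ge1$ and $0\le j\le q$,
$$\int_{G_s}\Big\|\bigwedge\nolimits^jDh^s(x)\Big\|\,dx\le Ce^{\gamma s},\qquad G_s=\{x:~x,h(x),\dots,h^s(x)\in G\}.$$
\end{Lemma}

\begin{proof}
Write $\RR^q=E\oplus F$, where $E$ and $F$ correspond to the eigenvalues of $Dh(p)$ of modulus at most $1$ and greater than $1$ respectively. Let $\pi_F$ be the projection to $F$. Put $\Lambda=|\det Dh(p)|_F|$, with $\Lambda=1$ if $F=0$.

For $\nu>0$ small, choose an inner product with $E\perp F$ such that $Dh(p)$ expands the vectors of $E$ by at most $e^\nu$, and the vectors of $F$ by at least $e^{2\nu}$. Looking at the singular values, we get $\|\bigwedge^jDh(p)\|\le e^{q\nu}\Lambda$ for all $j$.

Let ${\cal C}=\{u:~|u_E|\le|u_F|\}$. If $G$ is a small ball at $p$, every linear map $Y$ in the convex hull of $Dh(G)$ has the following properties:
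\begin{itemize}
\item $\|\bigwedge^jY\|\le e^{(q+1)\nu}\Lambda$ for all $j$;
\item $Y({\cal C}\setminus\{0\})\subset{\cal C}\setminus\{0\}$;
\item $|\det(\pi_F\circ Y\circ(\pi_F|_{F'})^{-1})|\ge e^{-\nu}\Lambda$ for every subspace $F'\subset{\cal C}$ with $\dim F'=\dim F$.
\end{itemize}

Let $x\ne y$ be points of $G_s$ with $x-y\in F$. By the mean value formula and induction, $h^i(x)-h^i(y)\in{\cal C}\setminus\{0\}$ for $0\le i\le s$. So $\pi_F\circ h^s$ is injective on each slice of $G_s$ parallel to $F$. Its Jacobian on the slice is at least $(e^{-\nu}\Lambda)^s$, and its image lies in $\pi_F(G)$.

By Fubini's theorem, the volume of $G_s$ is at most $C(e^\nu/\Lambda)^s$. The integral is therefore at most $Ce^{(q+2)\nu s}$. It suffices to take $\nu\le\gamma/(q+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:closed}]
We may assume that $A$ is not nilpotent. Put $P=kL$. Let $\Gamma$ be the set of full orbits $(x_i)$ such that $(x_{jP+1},\dots,x_{jP+P})$ follows the path for every $j\in\ZZ$. It is compact in the product topology, and the shift by $P$ is a homeomorphism of it.

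The matrix of the path repeated $s$ times is $A^s\ne0$. By Corollary~\ref{Cor:shadow}, the repeated path is followed by an orbit segment of $f$. Letting $s\to\infty$, we see that $\Gamma\ne\emptyset$.

\begin{Claim}
$\Gamma$ consists of a single full orbit, which has period dividing $P$.
\end{Claim}

\begin{proof}[Proof of the Claim]
A chain recurrent point of the shift on $\Gamma$ is a full orbit in $R(f)$. Any two elements of $\Gamma$ are within $12\eps$ of each other. By expansiveness, the shift has exactly one chain recurrent point, and this point is fixed. Every element of $\Gamma$ converges to it under both forward and backward iteration, and is therefore chain recurrent too.
\end{proof}

Let $p\in\Fix(f^P)$ be the point of index $1$ of this orbit. The first assertion is proved.

Fix $\gamma>0$, and apply Lemma~\ref{Lem:volume} to $f^P$ at $p$. This gives a neighborhood $G$. Let $G'$ be an open neighborhood of the orbit of $p$ such that $f$ is $C^1$ near $\overline{G'}$. By the Claim and compactness, there are $\sigma\in(0,\eta]$ and $t\ge1$ with the following property. If $s>2t$ and a $\sigma$-chain $(x_1,\dots,x_{sP})$ follows the path repeated $s$ times, then
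$$x_i\in G'\quad\text{for }tP<i\le(s-t)P,\qquad x_{jP+1}\in G\quad\text{for }t\le j\le s-t.$$

Choose a $C^1$ map $h$ on $W$ with $|h-f|\le\sigma/2$ and $h=f$ on $G'$. For $|u|\le\sigma/2$, compute $A^s$ by \eqref{eq:entry}, with $f_{tP}=h+u$ and $f_i=h$ for all other $i$. If $x_1\in\Delta$, the corresponding sequence is a true orbit of $f$ between the indices $tP+1$ and $(s-t)P+1$. So the point
$$y=x_{tP+1}=h^{tP}(x_1)+u$$
belongs to $G_{s-2t}$.

The remaining steps are at most $2tP$ in number, and their derivatives are bounded on $\overline V$. Hence the integrand of \eqref{eq:entry} at $x_1$ is bounded by $C\|\bigwedge^jDf^{P(s-2t)}(y)\|$. Here $j$ is the degree of $\beta_{v_0,b}$, and $C$ is independent of $s$, $u$ and $x_1$.

The value of \eqref{eq:entry} does not depend on $u$, so we may average it over the ball $|u|\le\sigma/2$. For fixed $x_1$, the map $u\mapsto y$ is a translation. By Fubini's theorem and Lemma~\ref{Lem:volume},
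$$|(A^s)_{ab}|\le C'\int_{G_{s-2t}}\Big\|\bigwedge\nolimits^jDf^{P(s-2t)}(y)\Big\|\,dy\le C''e^{\gamma s}.$$
So the spectral radius of $A$ is at most $e^\gamma$ for every $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:A} and~\ref{Thm:B}]
It suffices to prove Theorem~\ref{Thm:B}. Distinct points of $\Fix(f^n)$ give distinct periodic full orbits in $R(f)$, so they are $(n,20\eps)$-separated. Hence $\Fix(f^n)$ is finite and $\per(f)\le\htop(f)$.

Take an eigenvalue $\lambda$ with $|\lambda|=\spr(f_*)$, and the graph given by Theorem~\ref{Thm:graph}. By Theorem~\ref{Thm:closed}, the matrix of every closed path has spectral radius at most $1$. We check the covering hypothesis in item 2 of Theorem~\ref{Thm:graph} in two ways.

First, let $c>\per(f)$, so that $\#\Fix(f^n)\le Ce^{cn}$ for all $n$. Consider a path of length $k$ with non-zero matrix. By Lemma~\ref{Lem:matrix} and Theorem~\ref{Thm:closed}, its track is within $6\eps$ of a concatenation of at most $N$ pieces of the form $v^+$ and at most $N+1$ orbit segments. Each of these segments, if it has $k_iL$ points, starts at a point of $\Fix(f^{k'L})$ for some $k'$ with $k_i\le k'\le k_i+N$. There are at most $Ck^Ne^{ckL}$ such concatenations. So the covering hypothesis holds for every exponent greater than $c$. Letting $c$ decrease to $\per(f)$, we obtain
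$$\log\spr(f_*)\le\per(f).$$

Second, let $g:M\to M$ be continuous with $|g-f|\le\eta/2$, and let $c>\htop(g)$. The map $g\circ\pi$ sends $K$ into $M$, so its entropy on $K$ is $\htop(g)$. Its orbit segments with $kL$ points are therefore covered by at most $Ce^{ckL}$ balls of radius $\eps$. By Corollary~\ref{Cor:shadow}, the concentric balls of radius $7\eps$ cover the tracks of all the paths of length $k$ with non-zero matrix. Hence $\log|\lambda|\le c$. Since $g$ is homotopic to $f$, we conclude that
$$\log\spr(g_*)=\log\spr(f_*)\le\htop(g).\qedhere$$
\end{proof}

\end{document}
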